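\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Asc}{Asc}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\susp}{susp}
\def\Tb{\mathbf{T}}

\begin{document}

\title{Homotopy type of intervals of gallery posets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The gallery poset is a partial order on the reduced words for the longest element of a symmetric group, with commutations and braid moves as covering relations. McConville conjectured that each of its open intervals is contractible or homotopy equivalent to a sphere. We disprove this conjecture by showing that every finite simplicial complex occurs as an open interval, up to homotopy and iterated suspension. The proof adapts the method by which McConville proved the corresponding statement for commutation classes.
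\end{abstract}

\section{Introduction}\label{sec_intro}

A reduced word for the longest element of the symmetric group on $[N]=\{1,\ldots,N\}$ turns $12\cdots N$ into $N\cdots21$ by adjacent swaps. Recording the two values exchanged at each step gives a linear order on the \emph{roots} $ij$, $1\le i<j\le N$. We call this order a \emph{gallery}. For $i<j<k$, a gallery lists the \emph{packet} $(ij,ik,jk)$ either forwards or backwards. A \emph{commutation} exchanges two adjacent disjoint roots, and a \emph{braid move} reverses a packet whose roots are consecutive.

The \emph{level} of the root $ij$ is $j$. The lexicographically first reduced word gives the gallery
$$r_0=(12,\ 13,\ 23,\ 14,\ 24,\ 34,\ \ldots),$$
which lists the roots by level. A move is \emph{upward} if it leads away from $r_0$, that is, if the root of lowest level among those moved comes first before the move. The \emph{gallery poset} $\Gal(N)$ is the set of galleries, with $x\le y$ if upward moves lead from $x$ to $y$. Its Hasse diagram is the graph of reduced words.

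Building on work of Reiner and Roichman \cite{RR}, McConville \cite{McG} defined such a poset for every real supersolvable arrangement, with a base gallery incident to a modular flag. The poset $\Gal(N)$ is the case of the braid arrangement with its standard flag. Using Rambau's Suspension Lemma \cite{Ram}, he proved that the proper part of a gallery poset is homotopy equivalent to a sphere. He conjectured that every open interval is either contractible or homotopy equivalent to a sphere. To our knowledge the conjecture has remained open, also for $\Gal(N)$.

Several related posets do have this property. Bj\"orner \cite{BjO} proved it for the weak order, and Edelman and Walker \cite{EW} proved it for posets of regions. Identifying galleries that differ by commutations turns $\Gal(N)$ into the second higher Bruhat order $B(N,2)$ of Manin and Schechtman \cite{MS}, for which the property is the main theorem of \cite{McB}. That theorem is a case of a conjecture of Reiner \cite[Conjecture 6.9]{Rei}; see \cite{Pol} for recent work in corank three. We show that gallery posets behave very differently.

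\begin{theorem}\label{thm_main}
For every finite simplicial complex $\Delta$, some open interval of some $\Gal(N)$ is homotopy equivalent to an iterated suspension of $\Delta$. For every $N\ge113$, the poset $\Gal(N)$ has an open interval homotopy equivalent to $S^2\vee S^2$.
\end{theorem}

Thus the conjecture fails in type A. It also fails in type B, and the M\"obius functions of gallery posets take every integer value (Corollary \ref{cor_final}). We have not tried to minimize the number $113$.

Our method comes from \cite{McB}. There, an extremal argument of Felsner and Weil \cite{FW} is used to replace an interval of $B(N,2)$ by a simplicial complex on the ascents of its bottom element, and that complex is shown to be a sphere or to have a cone point. We use the same three ingredients. The extremal argument works for galleries only under an extra hypothesis (Lemma \ref{lem_extremal}). We build an interval in which the hypothesis fails because of just three packets. One of them cuts the interval into a lower and an upper part. We reduce the lower part to the ascents of the bottom element, and the upper part to the descents of the top element. This gives one complex on ascents and descents together. Cone points in its links then remove most of the vertices, and what remains is a suspension of $\Delta$.

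Section \ref{sec_poset} collects the topological tools, and Section \ref{sec_galleries} contains the extremal argument. We construct the interval in Section \ref{sec_construction} and prove Theorem \ref{thm_main} in Section \ref{sec_main}.

\section{Poset topology}\label{sec_poset}

All posets and complexes are finite, and every complex contains the empty face. A poset carries the topology of its order complex. The first two lemmas are standard; see \cite[Section 10]{BjT}.

\begin{lemma}\label{lem_order}
Let $g:P\to P$ be order-preserving. If $g(x)\le x$ for all $x$, or $g(x)\ge x$ for all $x$, then $P\simeq g(P)$.
\end{lemma}

\begin{lemma}\label{lem_link}
If the link of a nonempty face $\beta$ of a simplicial complex is a cone, then deleting all faces containing $\beta$ preserves the homotopy type.
\end{lemma}

The next lemma encodes a complex by a bipartite graph, in the spirit of the description of independence complexes of bipartite graphs by Nagel and Reiner \cite{NR}.

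\begin{lemma}\label{lem_bipartite}
Let $I,J$ be disjoint sets with $|I|=m\ge2$, and let $M_i$, $i\in I$, be nonempty subsets of $J$. Let $\Delta$ be the complex of subsets of $J$ containing no $M_i$. Let $\Gamma$ be the complex of all $\tau\subseteq I\cup J$ for which there exist $i\in I\setminus\tau$ and $j\in M_i\setminus\tau$. Then $\Gamma\simeq\susp^{m-1}(\Delta)$.
\end{lemma}

\begin{proof}
Go through the faces $\beta\subseteq J$ of $\Gamma$ that are not in $\Delta$, in order of decreasing size, and delete all faces containing $\beta$. When $\beta$ is reached, its link consists of the sets $\alpha\subseteq I$ such that $M_i\not\subseteq\beta$ for some $i\in I\setminus\alpha$. Any $i_0$ with $M_{i_0}\subseteq\beta$ is a cone point of this link, so Lemma \ref{lem_link} applies. The faces that remain are the sets $\alpha\cup\beta$ with $\alpha\subsetneq I$ and $\beta\in\Delta$. They form the join of $\Delta$ with an $(m-2)$-sphere.
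\end{proof}

\section{Galleries}\label{sec_galleries}

Let $\inv(x)$ be the set of pairs of roots that the galleries $x$ and $r_0$ order differently. Write $x\subseteq y$ if $\inv(x)\subseteq\inv(y)$. An upward move enlarges $\inv(x)$, so $x\le y$ implies $x\subseteq y$. Suppose that $x\subseteq y$. If a root precedes a root of lower level in $x$, then it does so in $y$. If $x$ and $y$ list a packet differently, then $x$ lists it forwards.

Felsner and Weil \cite{FW} proved that inclusion and single-step inclusion agree on $B(N,2)$, by showing that a highest candidate for a flip really is a flip. For galleries we take the last candidate instead.

\begin{lemma}\label{lem_extremal}
Let $x\subseteq y$. Suppose that for every packet $(ij,ik,jk)$ listed differently by $x$ and $y$, and every gallery $z$ with $x\subseteq z\subseteq y$, no root of level $k$ lies between $ik$ and $jk$ in $z$. Then $x\le y$.
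\end{lemma}

\begin{proof}
Assume $x\ne y$. By induction it suffices to find an upward move from $x$ to a gallery $x'\subseteq y$. Call two adjacent roots $\alpha,\beta$ of $x$ a \emph{candidate} if $\alpha$ has lower level than $\beta$, and $\alpha$ precedes $\beta$ in $x$ but follows it in $y$.

Let $\alpha,\beta$ be the first adjacent pair of $x$ that $y$ reverses. The roots of $x$ up to $\alpha$ keep their relative order in $y$. If $\alpha$ and $\beta$ had the same level, the third root of their packet would precede $\alpha$ in $x$ and follow it in $y$, a contradiction. Since $x\subseteq y$, the level of $\alpha$ is not higher than that of $\beta$. So a candidate exists.

Now let $\alpha,\beta$ be the last candidate. If these roots are disjoint, commute them. Otherwise $\alpha=ij$ and $\beta=ik$ for a packet $(ij,ik,jk)$ that $y$ lists backwards. Put $\beta'=jk$. If $\beta'$ comes directly after $\beta$, perform the braid move.

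Suppose it does not. Let $\varepsilon$ be the first root after $\beta$ of level at least $k$, and let $\delta$ be the root just before $\varepsilon$. Then $\varepsilon=\beta'$ or $\varepsilon$ has level above $k$, and $\delta=\beta$ or $\delta$ has level below $k$. As $(\delta,\varepsilon)\ne(\beta,\beta')$, the level of $\delta$ is lower than that of $\varepsilon$. In $y$, the root $\varepsilon$ equals or precedes $\beta'$, which precedes $\beta$, which equals or precedes $\delta$. So $\delta,\varepsilon$ is a later candidate, a contradiction.
\end{proof}

\section{The interval}\label{sec_construction}

Fix $m\ge3$ and $n\ge m+3$. Put $I=\{1,\ldots,m\}$ and $J=\{m+1,\ldots,n\}$. Fix nonempty subsets $M_1,\ldots,M_m$ of $J$ such that
\begin{equation}\label{eq_star}
J\setminus M_m\text{ contains an element other than }m+1.
\end{equation}
We call $i\in I$ and $j\in J$ \emph{compatible} if $j\in M_i$. Any other two distinct elements of $[n]$ are \emph{in conflict}. In particular, any two elements of $I$ are in conflict, and so are any two elements of $J$. For each $e<n$ choose $f(e)\in[n]$ in conflict with both $e$ and $e+1$. For $e=m$ this is possible by \eqref{eq_star}. Put $f(n)=m+1$.

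We first write down two words in abstract letters, and then realize the letters as roots. The letters are the seven \emph{main letters} $G_0,G_1,G_2,V_0,V_1,V_2,Z$ together with the members of the following \emph{triples}:
\begin{align*}
&(D_e,E_e,F_e)\ \text{ and }\ (H_e,W_e,W'_e)&&\text{for }e\in[n],\\
&(T_{e,w},A_{e,w},A'_{e,w})&&\text{for }e,w\in[n]\text{ equal or in conflict.}
\end{align*}
Let $\Tb_e$ be a string listing the letters $T_{e,w}$ with $w\ne e$, beginning with $t_e=T_{e,f(e)}$. The \emph{switch} $S_e$ and its final form $S'_e$ are
$$S_e=T_{e,e}\,D_e\,E_e\,H_e\,\Tb_e\,F_e\,W_e,\qquad S'_e=\Tb_e\,F_e\,E_e\,H_e\,T_{e,e}\,D_e.$$
We call the letters of $S'_e$ the \emph{light letters} of switch $e$.

For $w\in[n]$, the \emph{block} $B_w$ is the concatenation of the strings $A_{e,w}A'_{e,w}$, over all $e$ equal to or in conflict with $w$. Their order is arbitrary except for three rules:
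\begin{itemize}
\item if $w\notin\{m,n\}$, the block begins with $e=w+1$;
\item if $w\notin\{1,m+1\}$, the block ends with $e=w-1$;
\item the block $B_{m+1}$ ends with $e=n$.
\end{itemize}
Let $U_w$ and $U'_w$ be the subsequences of unprimed and primed letters of $B_w$. Put $L_w=U'_wU_{w+1}$ for $w\notin\{m,n\}$, and put $L_m=U'_mV_1$ and $L_n=U'_nV_2$. The two words are
\begin{align*}
r={}&S_1\cdots S_n\ \ G_0V_0\ \ W'_1\cdots W'_n\ \ G_1B_1\cdots B_mV_1\ \ G_2B_{m+1}\cdots B_nV_2\ \ Z,\\
r'={}&ZV_0\ \ W'_1W_1\cdots W'_nW_n\ \ G_0\ \ L_m\cdots L_1G_1U_1\\
&\qquad L_n\cdots L_{m+1}G_2U_{m+1}\ \ S'_n\cdots S'_1.
\end{align*}

Informally, the construction works as follows. To reach $V_0$ on the way from $r$ to $r'$, the letter $Z$ needs one block from $I$ and one from $J$ to have all their triples reversed. This requires the corresponding letters $T_{e,w}$ to leave their switches. Until $Z$ passes $V_0$, switch $e$ can release $T_{e,e}$ or letters of $\Tb_e$, but not both. So the two blocks must be compatible.

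To realize the letters, write each triple as a packet $(ab,ac,bc)$ with $a<b<c$. For the main letters take $u_2<u_1<u_0<g<h$, and put
$$G_c=u_cg,\qquad V_c=u_ch,\qquad Z=gh\qquad(c=0,1,2).$$
Each $(G_c,V_c,Z)$ is then a packet, which we call a \emph{main packet}. Use pairwise disjoint sets of values for the different triples and for the main letters, and call these sets \emph{components}. If there are $t$ triples, the values are $1,\ldots,N$ with $N=3t+5$. Give the smallest values to the $a$'s and the $u_c$. Assign the other values so that levels increase along the following list, in which braces enclose letters of equal level:
\begin{enumerate}
\item for $e=1,\ldots,n$ in turn: $T_{e,e}$, $D_e$, $H_e$, $\{E_e,F_e\}$, and the letters of $\Tb_e$;
\item $\{G_0,G_1,G_2\}$;
\item the pairs $\{A_{e,w},A'_{e,w}\}$, in the order in which they occur in $r$;
\item $\{W_n,W'_n\},\ldots,\{W_1,W'_1\}$;
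\item $\{V_0,V_1,V_2,Z\}$.
\end{enumerate}
This is possible because the first letter of each triple comes earlier in the list than the other two.

Choose a permutation in which the values of each component are consecutive and increasing, and fix a reduced word for it as a prefix. Different components now occupy disjoint positions. The main letters occur in $r$ and $r'$ in the orders
$$G_0V_0G_1V_1G_2V_2Z\qquad\text{and}\qquad ZV_0G_0V_1G_1V_2G_2.$$
Both are sequences of adjacent swaps taking $u_2u_1u_0gh$ to $hgu_2u_1u_0$. Consider any ordering of the letters that lists each triple forwards or backwards and lists the main letters in one of these two ways. It extends the prefix to a reduced word, and the resulting permutation does not depend on the ordering. Fix a suffix completing this permutation to the longest one. In this way $r$ and $r'$ become galleries. We omit the prefix and suffix from the notation.

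\begin{lemma}\label{lem_inclusion}
We have $r\subseteq r'$.
\end{lemma}

\begin{proof}
The pairs ordered differently by $r$ and $r'$ are of the following kinds:
\begin{itemize}
\item a light letter and a letter that comes after it in $r$ and is not a light letter of the same switch;
\item within a switch, $T_{e,e}$ or $D_e$ with a light letter other than these two, or else $E_e$ or $H_e$ with $F_e$ or a letter of $\Tb_e$;
\item $Z$ with any letter, $V_0$ with $G_0$ or some $W_e$, and $W'_e$ with $G_0$ or some $W_d$, $d\ge e$;
\item certain pairs within $G_1B_1\cdots B_mV_1$ or within $G_2B_{m+1}\cdots B_nV_2$.
\end{itemize}
In each case the letter that comes first in $r$ has level at most that of the other. If the levels are equal, the two letters belong to a triple or main packet, which $r$ lists forwards. So $r$ orders each of these pairs as $r_0$ does.
\end{proof}

From now on, all galleries $x$ satisfy $r\subseteq x\subseteq r'$. A pair or packet is \emph{reversed} in $x$ if $x$ and $r$ order it differently. A pair is \emph{fixed} if it is not reversed in $r'$, and then it is not reversed in any $x$. In particular $x$ has the chosen prefix and suffix. We write $X\prec Y$ if $X$ precedes $Y$ in the gallery under discussion.

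Define two sets of pairs of letters:
\begin{align*}
\Asc&=\big\{\{H_e,t_e\},\ \{F_e,W_e\}:\ e\in[n]\big\},\\
\Des&=\big\{p_e,\ \{T_{e,e},H_e\}:\ e\in[n]\big\}\ \cup\ \big\{\{t_e,D_{e+1}\}:\ e<n\big\}.
\end{align*}
Here $p_w$ consists of the last letter of $L_w$ and the letter following it in $r'$.

\begin{lemma}\label{lem_ascents}
The upward moves from $r$ to a gallery $x\subseteq r'$ are the commutations of the pairs in $\Asc$. The upward moves from a gallery $x\supseteq r$ to $r'$ are the commutations of the pairs in $\Des$. Within each of the two sets, the pairs are disjoint.
\end{lemma}

\begin{proof}
The pairs that are adjacent in $r$ and not fixed are those in $\Asc$, together with $D_eE_e$, $G_0V_0$, $A_{e,w}A'_{e,w}$ and $V_2Z$. The pairs that are adjacent in $r'$ and not fixed are those in $\Des$, together with $ZV_0$, $W'_eW_e$, $A_{n,m+1}t_n$ and $F_eE_e$. Each pair in $\Asc$ or $\Des$ meets two different components, so it consists of disjoint roots. Each of the other pairs lies in a packet whose three letters are not consecutive. The last statement is clear from the two words.
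\end{proof}

For $\sigma\subseteq\Asc$, let $r^\sigma$ be obtained from $r$ by commuting the pairs in $\sigma$. For $\tau\subseteq\Des$, define $r'_\tau$ from $r'$ in the same way.

Call a gallery \emph{open} if $(G_0,V_0,Z)$ is reversed in it, and \emph{closed} otherwise. The relations $V_0\prec V_1\prec V_2$ are fixed, so all three main packets are reversed in an open gallery.

\begin{lemma}\label{lem_tame}
If $x\subseteq y$, and $x$ and $y$ agree on the three main packets, then $x\le y$. In particular, this holds whenever $x\subseteq y$ and both are open.
\end{lemma}

\begin{proof}
Every packet on which $x$ and $y$ differ is a triple. Its last two letters are the only roots of their level outside the prefix and suffix. So Lemma \ref{lem_extremal} applies.
\end{proof}

We say that the block $B_w$ is \emph{ready} in $x$ if all triples $(T_{e,w},A_{e,w},A'_{e,w})$ are reversed in $x$. In a reversed triple of this kind, $T_{e,w}$ follows $A_{e,w}$. Since the pairs $W_d\prec A_{e,w}$ are fixed, $T_{e,w}$ then follows all of $W_1,\ldots,W_n$.

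\begin{lemma}\label{lem_closed}
Let $x$ be closed, and let $e\in[n]$.
\begin{enumerate}
\item[(a)] Every letter that follows $W_e$ in $r$ follows it in $x$. Moreover $H_e\prec W_e$.
\item[(b)] If $T_{e,e}$ or $D_e$ follows $H_e$, then $F_e$ and all letters of $\Tb_e$ precede $H_e$.
\item[(c)] If the triple of $T_{e,e}$ is reversed, then no triple of a letter in $\Tb_e$ is reversed. Hence two blocks with indices in conflict are not both ready.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The letters that follow $W_e$ in $r$ but precede it in $r'$ are $Z,V_0,W'_1,\ldots,W'_e$. The relations $W_e\prec G_0$ and $V_0\prec W'_d$ are fixed, and $G_0\prec V_0\prec Z$ because $x$ is closed. So all these letters follow $W_e$. In particular $W_e\prec W'_e$, so the triple $(H_e,W_e,W'_e)$ is not reversed.

(b) The relations $T_{e,e}\prec D_e$ and $E_e\prec H_e$ are fixed, so the hypothesis gives $E_e\prec D_e$. Thus $(D_e,E_e,F_e)$ is reversed, and $F_e\prec E_e\prec H_e$. The letters of $\Tb_e$ always precede $F_e$.

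(c) By hypothesis and (a), $H_e\prec W_e\prec T_{e,e}$. By (b), the letters of $\Tb_e$ precede $W_e$, so their triples are not reversed.
\end{proof}

Closed galleries may disagree on the other two main packets, so Lemma \ref{lem_tame} does not cover them. The following lemma takes its place.

\begin{lemma}\label{lem_join}
Let $z\ge r$ be closed, and let $\sigma$ be the set of pairs in $\Asc$ that are reversed in $z$. Then $r^\sigma\le z$.
\end{lemma}

\begin{proof}
Fix a pair $(X,Y)$ in $\sigma$, equal to $(H_e,t_e)$ or $(F_e,W_e)$. Call the light letters of switches $1,\ldots,e-1$ \emph{early}. They are disjoint from $X$ and $Y$ as roots, and they have lower level. We claim that if $x\subseteq z$ and $X\prec Y$ in $x$, then
\begin{enumerate}
\item[(i)] every letter that follows $Y$ in $r$ follows $Y$ in $x$;
\item[(ii)] every letter that precedes $X$ in $r$ and follows $X$ in $x$ is early.
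\end{enumerate}

Suppose first that $(X,Y)=(H_e,t_e)$. In $z$ we have $t_e\prec H_e\prec W_e$, so $t_e\prec W_e$ also in $x$. The letter $F_e$ and the other letters of $\Tb_e$ always follow $t_e$. So (i) follows from Lemma \ref{lem_closed}(a). The only possible exceptions to (ii) are $T_{e,e}$ and $D_e$, and Lemma \ref{lem_closed}(b) excludes them.

Suppose next that $(X,Y)=(F_e,W_e)$. Then (i) is Lemma \ref{lem_closed}(a). The only possible exceptions to (ii) are $T_{e,e},D_e,E_e,H_e$. If $T_{e,e}$, $D_e$ or $E_e$ follows $F_e$, then $(D_e,E_e,F_e)$ is reversed, and so $H_e$ follows $F_e$. Thus any exception gives $F_e\prec H_e$ in $x$, and hence $W_e\prec F_e\prec H_e$ in $z$. This contradicts Lemma \ref{lem_closed}(a) and proves the claim.

By (i) and (ii), all letters between $X$ and $Y$ in $x$ are early. Let $\hat x$ be the gallery obtained by moving $Y$ to the position just before $X$. If instead $Y\prec X$ in $x$, put $\hat x=x$.

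We show that $\hat x\le\hat y$ for each upward move from $x$ to $y\subseteq z$. This is clear if $Y\prec X$ in $x$. If the move exchanges $X$ and $Y$, then $\hat x=y=\hat y$. So assume $X\prec Y$ in both $x$ and $y$.
\begin{itemize}
\item If the move involves neither $X$ nor $Y$, the same move takes $\hat x$ to $\hat y$.
\item If it involves $Y$, then $Y$ is the last of the letters moved, by (i) for $y$. The letter before $Y$ is early, so the move is a commutation and $\hat x=\hat y$.
\item If it involves $X$ but not $Y$, then $X$ is the last of the letters moved, since the next letter is $Y$ or is already reversed with $X$. By (ii) for $y$, the move commutes $X$ with an early letter $O$. Two upward commutations change the factor $OYX$ of $\hat x$ into the factor $YXO$ of $\hat y$.
\end{itemize}
Applying $x\mapsto\hat x$ to a saturated chain from $r$ to $z$ therefore gives a chain from $\hat r$ to $z$. Refine it to a saturated chain and repeat with the other pairs in $\sigma$. The final chain runs from $r^\sigma$ to $z$.
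\end{proof}

Call a gallery $x$ \emph{critical} if $r\le x$ and $G_0V_0Z$ is a factor of $x$. A critical gallery is closed. Every saturated chain from $r$ to an open gallery passes through a critical one.

\begin{proposition}\label{prop_critical}
Let $x$ be critical. Then exactly two blocks are ready in $x$, namely $B_i$ and $B_j$ for some compatible $i\in I$ and $j\in J$. A pair $p_w$ is reversed in $x$ if and only if $B_w$ is ready.
\end{proposition}

\begin{proof}
We treat the blocks indexed by $I$; the argument for $J$ is the same. In this proof only, write $U'_0=G_1$ and $U_{m+1}=V_1$. For $0\le w\le m$, every letter of $U'_w$ precedes every letter of $U_{w+1}$, and these pairs are fixed. The pair $p_w$ consists of the first letter of $U'_{w-1}$ and the last letter of $U_{w+1}$.

If $B_w$ is not ready, then $A_{e,w}\prec A'_{e,w}$ for some $e$. The first letter of $U'_{w-1}$ precedes $A_{e,w}$, and the last letter of $U_{w+1}$ follows $A'_{e,w}$. So $p_w$ is not reversed.

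In $x$ we have $Z\prec V_1$. So a saturated chain from $r$ to $x$ reverses $(G_1,V_1,Z)$ at some step. Let $y$ be the gallery just after this step. It has the factor $V_1G_1$. Call a letter \emph{left} if it equals or precedes $V_1$ in $y$, and \emph{right} otherwise.

Let $i\in I$ be least such that $U'_i$ is entirely left. It exists because $U'_m$ precedes $V_1$. For $1\le w\le i$ the string $U'_{w-1}$ has a right letter, so $U_w$ is entirely right. Hence $B_i$ is ready in $y$. Similarly, let $i'\in I$ be greatest such that $U_{i'}$ is entirely right. For $i'\le w\le m$ the string $U_{w+1}$ has a left letter, so $U'_w$ is entirely left. Hence $B_{i'}$ is ready in $y$. By Lemma \ref{lem_closed}(c), $i=i'$, and no other block indexed by $I$ is ready in $x$.

It remains to show that $p_i$ is reversed. If $i=1$, the first letter of $U'_{i-1}$ is $G_1$, which is right. If $i>1$, this letter is $A'_{i,i-1}$. By Lemma \ref{lem_closed}(c) it follows the right letter $A_{i,i-1}$, so it is right. If $i=m$, the last letter of $U_{i+1}$ is $V_1$, which is left. If $i<m$, this letter is $A_{i,i+1}$. By Lemma \ref{lem_closed}(c) it precedes the left letter $A'_{i,i+1}$, so it is left. Thus $p_i$ is reversed in $y$, and hence in $x$.

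Finally, the indices of the two ready blocks are compatible by Lemma \ref{lem_closed}(c).
\end{proof}

\begin{proposition}\label{prop_exists}
For all compatible $i\in I$ and $j\in J$, there is a critical gallery in which $B_i$ and $B_j$ are ready.
\end{proposition}

\begin{proof}
Let $\mathcal X$ consist of $T_{e,e}$ and $D_e$ for $e\in\{i,j\}$, together with $F_e$ and the letters of $\Tb_e$ for $e\notin\{i,j\}$. Since $i$ and $j$ are compatible, $\mathcal X$ contains all letters $T_{e,i}$ and $T_{e,j}$. Modify $r$ as follows.
\begin{enumerate}
\item Move the letters of $\mathcal X$ to the end, arranged as in $r'$.
\item For $e\in\{i,j\}$, arrange the rest of switch $e$ as $\Tb_eF_eE_eH_eW_e$.
\item Exchange $A_{e,w}$ and $A'_{e,w}$ whenever $T_{e,w}\in\mathcal X$. Call the resulting blocks $\tilde B_w$.
\item Replace the factor from $G_1$ to $Z$ by
\begin{align*}
&U'_i\,\tilde B_{i+1}\cdots\tilde B_m\ G_1V_1\ \tilde B_1\cdots\tilde B_{i-1}\,U_i\\
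&\qquad U'_j\,\tilde B_{j+1}\cdots\tilde B_n\ G_2V_2Z\ \tilde B_{m+1}\cdots\tilde B_{j-1}\,U_j.
\end{align*}
\end{enumerate}
The resulting word $y$ lists the main letters as $r$ does. It lists backwards the triples $(D_e,E_e,F_e)$ with $e\in\{i,j\}$ and the triples with $T_{e,w}\in\mathcal X$. It lists all other triples forwards. So $y$ is a gallery in which $B_i$ and $B_j$ are ready.

Each pair reversed in $y$ is reversed in $r'$. For the first three steps this is immediate from the definition of $r'$. For the last step, note that $Z$ comes first in $r'$, and that $r'$ places the letters of $U'_i,B_{i+1},\ldots,B_m,V_1$ before those of $G_1,B_1,\ldots,B_{i-1},U_i$. The same holds for $j$. So $r\subseteq y\subseteq r'$, and $r\le y$ by Lemma \ref{lem_tame}.

Now move $Z$ to the left until it is next to $V_0$. It passes $G_2V_2$ and $G_1V_1$ by braid moves, and it passes the other letters by commutations. All these moves are upward, and the result is the required critical gallery.
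\end{proof}

Reversing $G_0V_0Z$ in this gallery gives an open gallery. So $r\le r'$ by Lemma \ref{lem_tame}.

\section{Proof of Theorem \ref{thm_main}}\label{sec_main}

Let $K$ be the simplicial complex whose faces are the disjoint unions $\sigma\sqcup\tau$, where $\sigma\subseteq\Asc$, $\tau\subseteq\Des$ and $r^\sigma\le r'_\tau$.

\begin{lemma}\label{lem_reduction}
The open interval $(r,r')$ is homotopy equivalent to $K$.
\end{lemma}

\begin{proof}
For $z\in(r,r')$, let $\sigma(z)$ be the set of pairs in $\Asc$ that are reversed in $z$. Let $\tau(z)$ be the set of pairs in $\Des$ that are not reversed in $z$. Both sets are nonempty by Lemma \ref{lem_ascents}. The closed galleries form an order ideal containing every $r^\sigma$, and every $r'_\tau$ is open.

Send each closed $z$ to $r^{\sigma(z)}$, and fix each open $z$. By Lemma \ref{lem_join}, this map sends every element weakly down. It is order-preserving on the closed galleries and on the open galleries, and therefore on all of $(r,r')$. On its image, send each open $z$ to $r'_{\tau(z)}$ and fix each closed $z$. This second map is also order-preserving, and it sends every element weakly up by Lemma \ref{lem_tame}. By Lemma \ref{lem_order}, $(r,r')$ is homotopy equivalent to its subposet
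$$\{r^\sigma:\ \sigma\ne\emptyset,\ r^\sigma\le r'\}\ \cup\ \{r'_\tau:\ \tau\ne\emptyset,\ r\le r'_\tau\}.$$
A chain in this subposet is a flag of nonempty subsets of $\sigma$ together with a flag of nonempty subsets of $\tau$, for some face $\sigma\sqcup\tau$ of $K$. So its order complex is the subdivision of $K$ that replaces each face $\sigma\sqcup\tau$ by the join of the barycentric subdivisions of $\sigma$ and $\tau$.
\end{proof}

\begin{lemma}\label{lem_faces}
The set $\sigma\sqcup\tau$ is a face of $K$ if and only if there is a critical gallery $x\ge r^\sigma$ in which no pair in $\tau$ is reversed.
\end{lemma}

\begin{proof}
A saturated chain from $r^\sigma$ to $r'_\tau$ passes through such a gallery. Conversely, reversing $G_0V_0Z$ in $x$ gives an open gallery $y\subseteq r'_\tau$, and $y\le r'_\tau$ by Lemma \ref{lem_tame}.
\end{proof}

\begin{theorem}\label{thm_detailed}
Let $\Delta$ be the complex of subsets of $J$ that contain none of $M_1,\ldots,M_m$. Then $(r,r')\simeq\susp^{m-1}(\Delta)$.
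\end{theorem}

\begin{proof}
Let $v$ be a vertex of $K$ other than $p_1,\ldots,p_n$. Let $\sigma\sqcup\tau$ be a face containing $v$, and let $x$ be a critical gallery as in Lemma \ref{lem_faces}. We find an index $w$, depending only on $v$, such that $B_w$ is not ready in $x$. Each case uses Lemma \ref{lem_closed}.
\begin{itemize}
\item If $v=\{H_e,t_e\}$, then $t_e\prec H_e\prec W_e$. So the triple of $t_e$ is not reversed, and we take $w=f(e)$.
\item If $v=\{F_e,W_e\}$, then $H_e\prec W_e\prec F_e$. Hence $T_{e,e}\prec H_e\prec W_e$, and we take $w=e$.
\item If $v=\{T_{e,e},H_e\}$, then again $T_{e,e}\prec H_e\prec W_e$, and we take $w=e$.
\item If $v=\{t_e,D_{e+1}\}$, we take $w=f(e)$. Suppose $B_w$ were ready. Then $H_{e+1}\prec W_{e+1}\prec t_e\prec D_{e+1}$. Since $w$ is in conflict with $e+1$, the letter $T_{e+1,w}$ lies in $\Tb_{e+1}$, so it precedes $H_{e+1}$. Its triple is therefore not reversed, a contradiction.
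\end{itemize}
By Proposition \ref{prop_critical}, the pair $p_w$ is not reversed in $x$. So $\sigma\sqcup(\tau\cup\{p_w\})$ is a face of $K$. Thus $p_w$ is a cone point of the link of $v$, and it remains one after other such vertices are deleted. By Lemma \ref{lem_link}, $K$ is homotopy equivalent to its restriction to $\{p_1,\ldots,p_n\}$.

By Lemma \ref{lem_faces} and Propositions \ref{prop_critical} and \ref{prop_exists}, a subset of $\{p_1,\ldots,p_n\}$ is a face of $K$ exactly when it avoids $p_i$ and $p_j$ for some compatible $i$ and $j$. So the restriction is the complex $\Gamma$ of Lemma \ref{lem_bipartite}. That lemma and Lemma \ref{lem_reduction} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Given $\Delta$, let $J$ be its vertex set together with at least three new elements. Let $M_1,\ldots,M_m$ be the minimal subsets of $J$ that are not faces of $\Delta$. Each new element forms such a set, so $m\ge3$ and we may take $M_m$ to be a singleton. Then \eqref{eq_star} holds, and Theorem \ref{thm_detailed} gives the first statement.

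For the second, take $m=3$, $n=6$ and $M_i=\{4,5,6\}\setminus\{i+3\}$. Then \eqref{eq_star} holds and $\Delta$ consists of three points, so $(r,r')\simeq S^2\vee S^2$. Each element of $[6]$ is in conflict with three others. Hence there are $6\cdot(2+1+3)=36$ triples, and $N=113$. Appending a fixed suffix to every gallery embeds $\Gal(N)$ in $\Gal(N+1)$ and takes intervals to intervals.
\end{proof}

\begin{corollary}\label{cor_final}
The M\"obius functions of the posets $\Gal(N)$ take every integer value, and every finitely generated abelian group is a reduced homology group of one of their open intervals. These statements and the first statement of Theorem \ref{thm_main} also hold for the gallery posets of type B.
\end{corollary}

\begin{proof}
The M\"obius value of $[r,r']$ is $(-1)^{m-1}\tilde\chi(\Delta)$. Take $\Delta$ to be a finite set of points, and change the parity of $m$ if necessary by adding one more new element to $J$. Suspension shifts reduced homology, which gives the second claim.

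In type B, give the hyperplanes $x_j=0$ and $x_i=\pm x_j$, $i<j$, the level $j$. The base gallery for the standard flag starts in the chamber $0<x_1<\cdots<x_N$ and crosses the hyperplanes by level. Consider the galleries that first cross all hyperplanes $x_i=x_j$ and then follow a fixed suffix. The upward moves among them are those of $\Gal(N)$, and any gallery between two of them has the same suffix. So every interval of $\Gal(N)$ is an interval in type $B_N$.
\end{proof}

The construction also shows that Lemma \ref{lem_extremal} needs some hypothesis. Let $\sigma$ consist of all the pairs $\{F_e,W_e\}$. By the second case in the proof of Theorem \ref{thm_detailed}, no block is ready in a closed gallery above $r^\sigma$. Hence no critical gallery lies above $r^\sigma$, so $r^\sigma\not\le r'$, although $r^\sigma\subseteq r'$. The theorem of Felsner and Weil therefore does not lift from commutation classes to reduced words. Ziegler \cite{Zie} found the same difference between inclusion and single-step inclusion in $B(8,3)$.

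\end{document}
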